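# Krivine's sets of reals from the pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Karagila's theorem that Krivine's two families of sets of reals exist in symmetric extensions satisfying $\mathsf{DC}_\kappa+\mathsf{AC}_{\mathrm{WO}}$. One model contains both families, and GCH is not needed. We add a Cohen real for each function on a large set and use all permutations of that set. The bijections then come from pairing functions pointwise, and the absence of surjections from the pigeonhole principle. We also prove Karagila's preservation theorem under a weaker hypothesis, and give an explicit symmetric extension for Krivine's third example.

## 1. Known and new results

Write $|X|\le^*|Y|$ if some subset of $Y$ maps onto $X$, and $|X|<^*|Y|$ if in addition $|Y|\nleq^*|X|$. The principle $\mathsf{AC}_X$ is choice for families indexed by $X$, and $\mathsf{AC}_{\mathrm{WO}}$ is choice for families indexed by ordinals. We identify $\mathbb R$ with $2^\omega$.

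**Theorem A.** *Let $V\models\mathsf{ZFC}$ and let $\kappa$ be an infinite cardinal. There is a cofinality-preserving symmetric extension satisfying $\mathsf{ZF}+\mathsf{DC}_\kappa+\mathsf{AC}_{\mathrm{WO}}$ in which both of the following hold.*

**(I)** *There is a $\subseteq$-increasing sequence $\langle A_n:n<\omega\rangle$ of sets of reals such that $A_n$ is uncountable for $n>1$, $|A_n\times A_m|=|A_{nm}|$, and $|A_n|<^*|A_m|$ for $n<m$.*

**(II)** *There is a family $\langle B_S:S\in\mathcal P(\omega)^V\rangle$ of sets of reals such that:*

1. *$B_\varnothing=\{0\}$, $B_S$ is uncountable for $S\ne\varnothing$, and $|\mathbb R|\le^*|B_\omega|$;*
2. *$B_{S\cap T}=B_S\cap B_T$;*
3. *$|B_{S\cup T}|=|B_S\times B_T|$;*
4. *for every $\mathcal J\subseteq\mathcal P(\omega)^V$ in the extension, $|B_S|\le^*|\bigcup_{T\in\mathcal J}B_T|$ if and only if $S\subseteq T$ for some $T\in\mathcal J$.*

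**Previous work.** Using classical realizability, Krivine proved that $\mathsf{ZF}+\mathsf{DC}$ is consistent with (I) [6], and with (II) for the countable atomless Boolean algebra [7]. That algebra embeds in $\mathcal P(\omega)^V$.

The statements with symmetric extensions, $\mathsf{DC}_\kappa$ and $\mathsf{AC}_{\mathrm{WO}}$ are Karagila's [5, Theorems 4.5 and 4.11]. He assumes GCH, uses two different models, and obtains $\mathsf{AC}_{\mathrm{WO}}$ from a general preservation theorem [5, Theorem 3.3]. I know of no other proof by classical methods. In [5] the index set in (II) is written $\mathcal P(\omega)$. It must be read as $\mathcal P(\omega)^V$, since the other reading is refutable in $\mathsf{ZF}$ (§5).

**What is new.** The proof of Theorem A is simpler in three ways.

* One model, built from a full symmetric group, serves both parts. No homogeneous linear orders, "based functions" or GCH are needed.
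* The product formula in (I) is just the identity $n^\Omega\times m^\Omega\cong(n\times m)^\Omega$.
* Both non-surjection statements follow from one observation about transpositions. We never have to make a condition compatible with its image under an automorphism.

Theorem B below contains [5, Theorem 3.3] and drops its measurability hypothesis. The proofs also close two gaps in [5], described in §5. Section 4, which is not needed for Theorem A, gives the explicit construction of Krivine's third example that was left open in [5].

**Sources of ideas.** The sets $n^\Omega$ imitate Krivine's product-preserving operator $\gimel$, and Karagila suggests trying Boolean powers after his Theorem 4.5. Stabilizers of partitions have been used in permutation models; see [1]. The conjugation argument in Theorem B comes from [2, Theorem 8.9] and [5]. For $\mathsf{AC}_{\mathrm{WO}}$, compare Zapletal's "cofinal orbits" [8]. The argument for $\mathsf{DC}_\kappa$ is folklore, recorded in [4].

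We assume only textbook facts about forcing and symmetric extensions [3, Chapters 14–15].

## 2. General facts

Let $\langle\mathbb P,\Gamma,\mathcal F\rangle$ be a symmetric system over $V\models\mathsf{ZFC}$. Let $\mathsf{HS}$ be its class of hereditarily symmetric names, let $G$ be generic, and let $N=\mathsf{HS}^G$. Then $N$ is a transitive model of $\mathsf{ZF}$ with $V\subseteq N\subseteq V[G]$. For $\pi\in\Gamma$, $p\Vdash\varphi(\dot y)$ implies $\pi p\Vdash\varphi(\pi\dot y)$, and $\operatorname{sym}(\pi\dot y)=\pi\operatorname{sym}(\dot y)\pi^{-1}$. A bullet denotes the canonical name for a set or tuple of names.

### Preserving choice

The system is *mixable* if for every antichain $\{p_\alpha\}$ and names $\dot y_\alpha\in\mathsf{HS}$ there is $\dot y\in\mathsf{HS}$ with $p_\alpha\Vdash\dot y=\dot y_\alpha$ for all $\alpha$. Mixability implies:

> **(M)** For each name $\tau$ there is $\dot y\in\mathsf{HS}$ such that $\dot y^G=\tau^G$ whenever $\tau^G\in\mathsf{HS}^G$.

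To see this, mix over an antichain maximal among the conditions that force $\tau$ to equal some name in $\mathsf{HS}$.

For $H,K\in\mathcal F$, say that $H$ *suffices for* $K$ if for every $H'\in\mathcal F$ there is $\pi\in K$ with $H\cap K\subseteq\pi H'\pi^{-1}$.

**Theorem B.** *Let the system be mixable, and let $\dot X=\{\dot x_j:j\in J\}^\bullet\in\mathsf{HS}$, where the $\dot x_j$ are forced to be distinct. Suppose that for each $K$ in some base of $\mathcal F$ there is $H\in\mathcal F$ that suffices for all the groups $K\cap\operatorname{sym}(\dot x_j)$. Then $N\models\mathsf{AC}_X$.*

*In particular, if for each $K$ in a base some $H$ suffices for $K$, then $N\models\mathsf{AC}_{\mathrm{WO}}$.*

The hypotheses of [5, Theorem 3.3] provide a single $H$ that suffices for every member of $\mathcal F$. So that theorem is a special case.

*Proof.* Let $\dot F\in\mathsf{HS}$ name a function on $X$ with nonempty values. Take $K$ in the base fixing $\dot F$ and $\dot X$, and take $H$ as in the hypothesis. Intersecting with $K$, we may assume $H\subseteq K$.

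Call $\dot y\in\mathsf{HS}$ a *witness* for $\dot x_j$ if it is forced that $\dot y\in\dot F(\dot x_j)$ whenever $\dot F(\dot x_j)$ is defined and nonempty. Witnesses exist by the maximum principle and (M). If $\dot y$ is a witness for $\dot x_j$ and $\pi\in K$, then $\pi\dot y$ is a witness for $\pi\dot x_j$. Applying the hypothesis to $H'=\operatorname{sym}(\dot y)$, we get a witness $\dot y_j$ for $\dot x_j$ that is fixed by $H\cap\operatorname{sym}(\dot x_j)$.

Let $J_0\subseteq J$ select one $\dot x_j$ from each $H$-orbit. The name
$$\{\langle\pi\dot x_j,\pi\dot y_j\rangle^\bullet:j\in J_0,\ \pi\in H\}^\bullet$$
is fixed by $H$ and pairs each name in $\dot X$ with exactly one witness. So it names a choice function in $N$.

For the last assertion, take $\dot X=\check\eta$ for an ordinal $\eta$. ∎

### Cohen reals indexed by a $\Gamma$-set

Let $\Gamma$ be a group of permutations of a set $I$, with stabilizers $\Gamma_i$. Assume:

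> **(S)** Every intersection of at most $\kappa$ stabilizers contains a stabilizer.

The stabilizers are then a base for a normal $\kappa^+$-complete filter $\mathcal F$. Let $\mathbb P$ consist of the finite partial functions $I\times\omega\to2$. It adds distinct Cohen reals $x_i$, and $\pi\dot x_i=\dot x_{\pi i}$. Write $X(U)=\{x_i:i\in U\}$. The following facts are standard.

**(a) Cardinals.** Since $\mathbb P$ is ccc, the models $V$, $N$ and $V[G]$ have the same cofinalities and well-ordered cardinals. If $U$ is uncountable in $V$, then $X(U)$ is uncountable even in $V[G]$.

**(b) Lifting.** Take in $V$ a set of finite or countable tuples of indices and parameters, with $\Gamma$ acting only on the indices. Suppose it is invariant under some member of $\mathcal F$. Replacing each index $i$ by $x_i$ gives a set in $N$, because the canonical name of that set is in $\mathsf{HS}$. In particular, invariant families of sets and equivariant maps lift to $N$.

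**(c) Mixability and $\mathsf{DC}_\kappa$.** Antichains are countable. The usual mixture of names $\dot y_n\in\mathsf{HS}$ along an antichain $\{p_n\}$ is fixed by every $\pi$ that fixes all $p_n$ and $\dot y_n$. So the system is mixable. By (M) and $\kappa^+$-completeness, $N$ is closed under $\kappa$-sequences in $V[G]$. It therefore inherits $\mathsf{DC}_\kappa$ from $V[G]$.

**(d) Reals.** A nice name for a real mentions countably many indices. So every real is $\Phi(\langle x_{i_k}:k<\omega\rangle)$ for some sequence $\langle i_k\rangle\in V$ and some Borel function $\Phi$ coded in $V$.

**Lemma 1.** *For every function $F\in N$ there is $e\in I$ such that, whenever $F(x_a)=x_b$, the orbit of $b$ under $\Gamma_e\cap\Gamma_a$ is countable.*

*Proof.* Choose $e$ so that $\Gamma_e$ fixes a name $\dot F$ for $F$. Let $p$ force that $\dot F$ is a function with $\dot F(\dot x_a)=\dot x_b$. For $\pi\in\Gamma_e\cap\Gamma_a$, the condition $\pi p$ forces $\dot F(\dot x_a)=\dot x_{\pi b}$. Different values of $\pi b$ thus give incompatible conditions, and $\mathbb P$ is ccc. ∎

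## 3. Proof of Theorem A

In $V$, put
$$\mu=2^\kappa,\qquad \Omega=\mu^+,\qquad I=\{f: f\colon\Omega\to\mu\},\qquad \Gamma=\operatorname{Sym}(\Omega),$$
with $\pi f=f\circ\pi^{-1}$. Thus $\Gamma_f$ consists of the permutations that preserve each fibre of $f$. Since $\mu^\kappa=\mu$, any $\kappa$ members of $I$ can be coded pointwise by one. This gives (S), so $N$ preserves cofinalities and satisfies $\mathsf{DC}_\kappa$.

All subsets of $\Omega$ below are chosen in $V$. Call such a set *large* if it has size $\mu^+$, and *small* otherwise. Each $f\in I$ is constant on a large subset of any given large set.

**Lemma 2.** *For every function $F\in N$ there is $e\in I$ such that, whenever $F(x_a)=x_b$, the function $b$ is constant on every large set on which $e$ and $a$ are both constant.*

*Proof.* Take $e$ from Lemma 1, and suppose that $b$ is not constant on such a set $C$. Then some $u\in C$ satisfies $b(u)\ne b(v)$ for uncountably many $v\in C$. Each of these transpositions $(u\ v)$ fixes $e$ and $a$, and changes $b$ exactly at $u$ and $v$. So the orbit of $b$ is uncountable, a contradiction. ∎

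### Part (I)

Let $A_n=X(n^\Omega)$, where $n^\Omega\subseteq I$ is the set of functions $\Omega\to n$. By (a) and (b), this is an increasing sequence in $N$, and $A_n$ is uncountable for $n>1$. The equivariant bijection $(f,g)\mapsto mf+g$ from $n^\Omega\times m^\Omega$ to $(nm)^\Omega$ gives $|A_n\times A_m|=|A_{nm}|$.

Suppose that $n<m$ and that $F\in N$ maps a subset of $A_n$ onto $A_m$. Take $e$ from Lemma 2. Choose disjoint large sets $C_0,\dots,C_{m-1}$ inside one fibre of $e$, and choose $b\in m^\Omega$ with value $j$ on $C_j$.

Write $x_b=F(x_a)$ with $a\in n^\Omega$. Shrink each $C_j$ to a large set on which $a$ is constant. Since $n<m$, two of these constants agree, say on $C_j$ and $C_k$. Then $e$ and $a$ are constant on $C_j\cup C_k$ and $b$ is not, contradicting Lemma 2.

### Part (II)

Fix $d\colon\Omega\to\omega$ with all fibres $\Omega_n=d^{-1}\{n\}$ large. For $S\in\mathcal P(\omega)^V$ put
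$$I_S=\{f\in I: f=0\text{ outside }d^{-1}[S]\},\qquad B_S=X(I_S).$$
Each $I_S$ is $\Gamma_d$-invariant, so the family belongs to $N$.

*Clause 1.* The set $B_S$ is uncountable for $S\neq\varnothing$, and $B_\varnothing$ is a singleton. At the end we translate all the sets, modulo 2, by its element. This makes $B_\varnothing=\{0\}$ and affects nothing else.

List in $V$ the codes of Borel functions $\mathbb R^\omega\to\mathbb R$ as $\langle\Phi_\xi:\xi<\mu\rangle$, allowing repetitions. A bijection $\mu\cong\mu\times\mu^\omega$, applied pointwise, identifies $I$ equivariantly with $I\times I^\omega$. If $f$ corresponds to $(g,\langle f_k\rangle)$ and $g$ is constant with value $\xi$, send $x_f$ to $\Phi_\xi(\langle x_{f_k}\rangle)$. This partial map on $B_\omega=X(I)$ lies in $N$ by (b), and is onto $\mathbb R$ by (d).

*Clause 2.* We have $I_{S\cap T}=I_S\cap I_T$.

*Clause 3.* Fix a bijection $c\colon\mu\times\mu\to\mu$. Send $(f,g)\in I_S\times I_T$ to the function equal to $c(f,g)$ on $d^{-1}[S\cap T]$ and to $\max(f,g)$ elsewhere. This is a $\Gamma_d$-equivariant bijection onto $I_{S\cup T}$.

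*Clause 4.* If $S\subseteq T\in\mathcal J$, then $B_S\subseteq B_T$. Conversely, let $F\in N$ map a subset of $\bigcup_{T\in\mathcal J}B_T$ onto $B_S$, and take $e$ from Lemma 2. For each $n\in S$ choose a large $C_n\subseteq\Omega_n$ on which $e$ is constant. Choose $b\in I_S$ nonconstant on each $C_n$.

Write $x_b=F(x_a)$ with $a\in I_T$ and $T\in\mathcal J$. By Lemma 2, $a$ is nonconstant on $C_n$ for every $n\in S$. Since $a$ vanishes on $\Omega_n$ for $n\notin T$, we get $S\subseteq T$.

### Well-ordered choice

Call a partition of $\Omega$ *$e$-full* if it splits each small fibre of $e$ into singletons, and each large fibre into $\mu$ singletons and $\mu$ large sets. Such partitions exist and have $\mu$ pieces. Any two are carried to one another by a member of $\Gamma_e$: match the pieces within each fibre.

Let the fibres of $h\in I$ form an $e$-full partition. We show that $\Gamma_h$ suffices for $\Gamma_e$. Given $f\in I$, take a partition $Q$ that is full for the pointwise pair $c(e,f)$. Then $f$ is constant on the pieces of $Q$. Also $Q$ is $e$-full, because each large fibre of $e$ consists of at most $\mu$ fibres of $c(e,f)$, at least one of them large.

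Choose $\pi\in\Gamma_e$ carrying $Q$ to the fibres of $h$. Then $\pi f$ is constant on those fibres, so $\Gamma_h\subseteq\Gamma_{\pi f}=\pi\Gamma_f\pi^{-1}$. Theorem B gives $\mathsf{AC}_{\mathrm{WO}}$, and Theorem A is proved. ∎

## 4. Krivine's third example

Krivine [7, §5.1] proved that the following properties are consistent with $\mathsf{ZF}+\mathsf{DC}$. Karagila [5, §4.4] observes that results of Krivine and Usuba give some symmetric extension with these properties, but reports that his attempt at an explicit one failed. The tools of §2 provide one.

**Theorem C.** *If $V\models\mathsf{ZFC}+\mathsf{CH}$, there is a cofinality-preserving symmetric extension satisfying $\mathsf{DC}+\mathsf{AC}_{\mathrm{WO}}$ with an uncountable $X\subseteq\mathbb R$ such that:*

1. *$|X\times X|=|X|$;*
2. *$\aleph_1\nleq^*|X|$;*
3. *$X$ has a linear order whose proper initial segments are countable;*
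4. *$|\mathbb R|\le^*|X\times\omega_1|\le|\mathbb R|$.*

*Proof.* Numerical intervals here consist of rationals. Call an increasing bijection between convex subsets of $\mathbb Q$ *PL* if, on each $[a,b]$ with $a,b$ in its domain, it has finitely many affine pieces, with rational coefficients and breakpoints. Such maps are closed under composition and inverse. Fix a PL bijection $s\colon[0,\infty)\to[0,\sqrt2)$ by interpolating a rational sequence that increases from $0$ to $\sqrt2$.

*A long ray.* We imitate the usual construction of a manifold structure on the long ray. We build linear orders $L_\alpha$ for $\alpha<\omega_1$, each a proper initial segment of the later ones, and isomorphisms $\varphi_\alpha\colon L_\alpha\to[0,\infty)$ such that $\varphi_\beta\varphi_\alpha^{-1}$ is PL for $\alpha<\beta$.

Start with $L_0=[0,\infty)$ and the identity. At a successor, append a copy of $(\sqrt2,\infty)$ and let $\varphi_{\alpha+1}$ extend $s\varphi_\alpha$. At a limit $\delta$, take the union and choose a cofinal sequence $0=q_0<q_1<\cdots$ in it. On $[q_n,q_{n+1}]$, let $\varphi_\delta$ be an earlier $\varphi_\alpha$ defined there, followed by the increasing affine map onto $[n,n+1]$. Each closed interval meets finitely many of these pieces, so compatibility is preserved.

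Put $L=\bigcup_\alpha L_\alpha$. The coordinates $\varphi_\alpha$ give "PL" an unambiguous meaning on closed intervals of $L$. Let $\Gamma$ be the group of order automorphisms of $L$ that are PL on every closed interval. Let $K_q$ be the pointwise stabilizer of $[0,q]$. Then:

> **(T)** $K_q$ is transitive on the points above $q$.

Indeed, to send $r$ to $r'$, take $t>r,r'$, and use two affine pieces on $[q,t]$ and the identity elsewhere.

*The model.* Let $I$ be the set of PL bijections $i\colon[0,1]\to[0,q]$ with $0<q\in L$. Each such $q$ is $i(1)$ for a countable nonempty set of $i$. The group $\Gamma$ acts by composition, and $\Gamma_i=K_{i(1)}$. Countable subsets of $L$ are bounded, so (S) holds with $\kappa=\omega$. By (T), $K_r$ suffices for $K_q$ whenever $r>q$. Hence $N\models\mathsf{DC}+\mathsf{AC}_{\mathrm{WO}}$.

Let $X=X(I)\times\omega$, coded as a set of reals. It is uncountable by (a). List without repetition, as $\langle h_n:n<\omega\rangle$, the PL bijections $[0,1]\to[0,t]$ with $t\in(0,1]$. The map $(i,n)\mapsto ih_n$ is equivariant, and $\langle ih_n:n<\omega\rangle$ lists exactly those $j\in I$ with $j(1)\le i(1)$.

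(1) Send $(i,j)$ to $(i,2n)$ if $j=ih_n$ for some $n$. Otherwise send it to $(j,2n+1)$, where $i=jh_n$. This is an equivariant injection $I\times I\to I\times\omega$. So $|X\times X|\le|X|$ in $N$, and Cantor–Bernstein gives equality.

(2) Let $K_q$ fix a name $\dot F$ for a partial function from $X$ to $\omega_1$. Let $W_{i,n}$ be the set of ordinals $\xi$ such that some condition forces that $\dot F$ is a function with $\dot F(\dot x_i,n)=\xi$. By the ccc, $W_{i,n}$ is countable. It depends only on $n$ and the $K_q$-orbit of $i$, and by (T) there are countably many such orbits. So the range of $F$ is bounded.

(3) Order the pairs $(x_i,m)$ by $i(1)$, breaking ties by the usual order of their real codes. This order is in $N$ by (b). The predecessors of $(x_i,m)$ lie in $\{x_{ih_n}:n<\omega\}\times\omega$, which is countable in $N$.

(4) By (d), each real is $\Phi(\langle x_{ih_n}:n<\omega\rangle)$ for some $i$ and some Borel $\Phi$ coded in $V$. By CH there are $\aleph_1$ such codes, so (b) gives $|\mathbb R|\le^*|X\times\omega_1|$. Finally, $\omega_1$ injects into $\mathbb R^V$, so $|X\times\omega_1|\le|\mathbb R|$. ∎

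## 5. Remarks on the statements in [5]

Numbering refers to the version of 9 December 2019.

**The index set in (II).** In $\mathsf{ZF}$, no family of sets of reals indexed by all of $\mathcal P(\omega)$ satisfies clauses 2 and 4. Suppose one did. Take an almost disjoint family $\langle T_r:r\in\mathbb R\rangle$ of infinite subsets of $\omega\setminus\{0\}$, and let $D=\bigcup\{B_T:T\text{ finite}\}$. The sets $B_{T_r}\setminus D$ are nonempty by clause 4. By clause 2 they are pairwise disjoint subsets of $B_{\omega\setminus\{0\}}$. Hence
$$|B_{\{0\}}|\le^*|\mathbb R|\le^*|B_{\omega\setminus\{0\}}|,$$
contradicting clause 4. So the extension to $S\notin V$ sketched in [5, Proposition 4.10] cannot hold.

**The product formula.** Proposition 4.3 of [5] applies $(f,g)\mapsto mf+g$ to weakly decreasing functions, where it is not onto. For $n=m=2$, a function that takes the value $2$ and later the value $1$ would require $g$ to increase. Using all functions removes this difficulty.

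**The preservation hypothesis.** Definition 3.2 of [5] requires one $H$ that suffices for every $K\in\mathcal F$. Taking $K=H$ gives $H\subseteq H'$ for every $H'\in\mathcal F$. Then $H$ fixes every name in $\mathsf{HS}$, and hence every ground-model enumeration of such names, so $N\models\mathsf{AC}$. Thus [5, Theorem 3.3] is true as printed but does not apply to models where choice fails. In Theorem B, $H$ may depend on $K$.

**The clause $\mathsf{AC}_X$ in the third model.** The partial result [5, Theorem 4.12] omits clause 1 of Theorem C but adds $\mathsf{AC}_X$. I do not prove that variant. In fact $\mathsf{AC}_X$ fails in the model given for it. By the argument of Lemma 1, a function choosing a point $b>a$ for each $a\in\omega_1\times\mathbb Q$ would give $b$ a countable orbit under the group fixing $a$ and a countable support. For $a$ above that support, the orbit contains every point above $a$.
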